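\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of Peled's bound for rough isometries\\
of percolations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rough isometry is an almost surjective map that preserves distances up
to multiplicative and additive errors. Peled proved that, with high
probability, the first $n$ points of a Bernoulli percolation on
$\mathbb{N}$ are rough isometric to an initial segment of an independent
copy, with constants of order $\sqrt{\log n}$. We give a short,
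self-contained proof. The idea is to thin the target first, after which
the long gaps of the source need no attention and the map can be built by
repeating a single move. The resulting map is strictly increasing and has
no additive error, and its other constants and its success probability
also improve on the original ones.
\end{abstract}

\section{Introduction}

Rough isometries, which go back to Gromov \cite{G81} and Kanai \cite{K85},
compare metric spaces while disregarding what happens at bounded
distances. We need the following rooted form of the notion, for subsets of
the line.

\begin{definition}\label{def:ri}
Let $X,Y\subseteq\mathbb{R}$ both contain $0$. A map $T\colon X\to Y$ with
$T(0)=0$ is a \emph{rooted rough isometry with constants $(M,D,R)$} if:
\begin{enumerate}
\item $\frac1M|x-x'|-D\le|T(x)-T(x')|\le M|x-x'|+D$ for all $x,x'\in X$;
\item every point of $Y$ is within distance $R$ of $T(X)$.
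\end{enumerate}
\end{definition}

Following a question of Ab\'ert, Szegedy conjectured that two independent
Poisson processes on the line are almost surely rough isometric. Benjamini
asked how large the constants must be when only the first $n$ points of a
percolation on $\mathbb{N}$ are to be mapped; see \cite{P10} for this
history. Matching the points in order gives constants of order $\log n$,
and the main theorem of Peled \cite{P10} lowers this to $\sqrt{\log n}$.
Basu and Sly \cite{BS14} later proved the conjecture itself, by an
induction over infinitely many scales; they also report independent work
of Sidoravicius. Their result gives constants that do not grow with $n$,
with a success probability bounded away from zero. More recent work treats
random subsets of products of trees \cite{LYZ26} and bijections between
random samples from an interval \cite{BBTZ26}.

This article gives a short proof of Peled's theorem, including its
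explicit constants and probability bound. We do not reprove the theorem of
Basu and Sly, and we use no result from any of these papers.
Section~\ref{sec:result} states the theorem and compares the argument with
the original one. Section~\ref{sec:construction} contains the whole proof.

\section{The quantitative problem and main result}\label{sec:result}

A \emph{rooted Bernoulli percolation on $\mathbb{N}$} is a random set $A$
that contains $0$ and contains each positive integer independently with
probability $\frac12$. We write $A(n)$ for the set of its $n$ smallest
points. Throughout,
\[
s:=\sqrt{\log_2 n},\qquad\text{so that}\qquad n=2^{s^2}.
\]

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be independent rooted Bernoulli percolations on
$\mathbb{N}$. For all sufficiently large $n$, with probability at least
$1-2^{-9s}$, there exist $m=m(A,B,n)$ and a strictly increasing rooted
rough isometry $T\colon A(n)\to B(m)$ with constants $(10s,0,5s)$.
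\end{theorem}

Peled's theorem \cite[Theorem 2.9]{P10} has constants $(30s,\frac12,10s)$
and probability $1-2^{-8s}$, and his map is weakly increasing. It follows
from Theorem~\ref{thm:main}, since enlarging the constants only weakens
Definition~\ref{def:ri}.

In \cite{P10}, every long gap of either set must be matched with a fairly
long gap of the other. Both sets are therefore cut into random blocks, the
two sets take turns absorbing each other's blocks, and stopping times are
used to keep track of the conditional law of what remains. Our starting
point is that the long gaps of $A$ need not be matched at all.
Definition~\ref{def:ri} lets $T$ omit points of $B$, so we may thin $B$
until its points are at least $s/5$ apart. With high probability, the gaps
of $A(n)$ are at most $2s^2=10s\cdot s/5$. Then \emph{no} strictly
increasing map into the thinned set contracts a distance by a factor of
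more than $10s$. Only expansion remains to be controlled. For this we fix
$B$ and take a union bound, using the randomness of $A$ alone.

To our knowledge, this reduction is new. The way we cross the long gaps of
$B$ comes from \cite{P10}: bound the total length of nearby long gaps
(Lemma~5.3 there), use a run of short gaps to adjust the alignment, and
get independent trials from disjoint translates of a pattern (Lemma~5.6
there). Trying many alignments is central to \cite{BS14} as well.

\begin{remark}
The number $9$ in Theorem~\ref{thm:main} cannot be replaced by any number
larger than $10$, because of an obstruction at the root like the one noted
in \cite{P10}. With probability at least $2^{-10s-1}$, we have $1\in A$
and $B\cap[1,10s]=\varnothing$, and then there is no possible value for
$T(1)$.
\end{remark}

\section{The main construction}\label{sec:construction}

We assume that $n$ is large; the constants in $O(\cdot)$ are absolute. Set
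\[
M:=10s,\qquad h:=\lceil s/5\rceil,\qquad
L:=\lceil 2^{s/2}\rceil,\qquad K:=L^2 .
\]

\subsection{Thinning the target}

Let $0=x_0<x_1<\cdots$ be the points of $A$. The gaps $a_i:=x_i-x_{i-1}$
are i.i.d.\ with $\PP(a_i=t)=2^{-t}$ for integers $t\ge1$. Hence
\begin{equation}\label{eq:a}
2^{-u}\le\PP(a_i\ge u)\le 2^{1-u}\qquad\text{for all real }u>0 .
\end{equation}
In $B$, we keep only the points
\[
y_0:=0,\qquad y_j:=\min\{y\in B: y\ge y_{j-1}+h\}\quad(j\ge1).
\]
Any point of $B$ in $[y_{j-1},y_j)$ is within distance $h$ of $y_{j-1}$.
Given $y_0,\dots,y_{j-1}$, the integers above $y_{j-1}$ still belong to
$B$ independently with probability $\frac12$. So the gaps
$b_j:=y_j-y_{j-1}$ are i.i.d., with
\begin{equation}\label{eq:b}
\PP(b_j=t)=2^{h-1-t}\qquad\text{for integers }t\ge h .
\end{equation}

\begin{definition}
An index $j\ge0$ is \emph{free} if any two consecutive gaps among
$b_{j+1},\dots,b_{j+2L}$ have sum at most $M$. A pair $(i,j)$ \emph{fits}
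if $b_{j+t}\le Ma_{i+t}$ for all $1\le t\le K$.
\end{definition}

After a free index, we will have room to change the alignment of the two
sequences. After a pair that fits, we will be able to match $K$ gaps one
to one.

\subsection{Properties of the gaps}

The next lemma is the only probabilistic step.

\begin{lemma}\label{lem:gaps}
With probability at least $1-2^{-9s}$, all of the following hold:
\begin{enumerate}
\item $a_i\le Mh$ for all $1\le i<n$;
\item the index $0$ is free;
\item for all $0\le j\le3n$, there is a free index in $[j,j+K]$;
\item for all $0\le i<n$ and $0\le j\le3n$, there is an integer
$d\in[L,2L]$ such that $(i+d,j)$ fits.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Mh\ge2s^2$, (\ref{eq:a}) shows that (i) fails with probability at
most $2/n$. By (\ref{eq:b}), (ii) fails with probability at most
\[
2L\,\PP(b_1+b_2>M)\le 2L\sum_{t>M}t\,2^{2h-t}
=O\bigl(s\,2^{(0.5+0.4-10)s}\bigr)=O\bigl(s\,2^{-9.1s}\bigr).
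\]

Call $b_t$ \emph{long} if $b_t>M/2=5s$, and let $W_j$ be the sum of the
long gaps in the \emph{window} $b_{j+1},\dots,b_{j+K}$. By independence,
(\ref{eq:b}) and $K=O(2^s)$,
\[
\EE\,2^{W_j/2}\le\Bigl(1+\sum_{t>5s}2^{h-1-t/2}\Bigr)^K
=\bigl(1+O(2^{-2.3s})\bigr)^K\le2 .
\]
Markov's inequality gives $\PP(W_j>4s^2)\le2/n^2$. So, except with
probability $O(1/n)$,
\begin{equation}\label{eq:W}
W_j\le4s^2\qquad\text{for all }0\le j\le3n .
\end{equation}
Fix a realization of $B$ satisfying (\ref{eq:W}). Each of these windows
then has fewer than $s$ long gaps. It also contains
$\lfloor L/2\rfloor\ge s$ disjoint runs of $2L$ consecutive gaps. One of
the runs has no long gap, and the index just before it is free. This gives
(iii).

For (iv), fix $i$ and $j$, and let
$C:=\{1\le t\le K: b_{j+t}\text{ is long}\}$. For $t\notin C$, the
inequality $b_{j+t}\le Ma_{i+d+t}$ is automatic. Thus the event that
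$(i+d,j)$ fits depends only on the gaps of $A$ with indices in $i+d+C$. By
(\ref{eq:a}) and (\ref{eq:W}), its probability is at least
\[
\prod_{t\in C}2^{-b_{j+t}/M}=2^{-W_j/M}\ge2^{-0.4s}.
\]
A translate of $C$ meets at most $|C|(|C|-1)\le s^2-1$ other translates.
We can therefore greedily choose at least $L/s^2$ integers $d\in[L,2L]$
for which the sets $i+d+C$ are disjoint. The corresponding events are
independent, so the probability that none of them occurs is at most
\[
\exp\bigl(-2^{-0.4s}L/s^2\bigr)\le\exp\bigl(-2^{0.1s}/s^2\bigr)
\le2^{-3s^2}=n^{-3}.
\]
Summing over $i$ and $j$, we see that (iv) fails with probability
$O(1/n)$, uniformly over the realizations of $B$ that satisfy
(\ref{eq:W}).

The total probability of failure is $O(s\,2^{-9.1s})+O(1/n)$, which is at
most $2^{-9s}$ for large $n$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
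Assume properties (i)--(iv) of Lemma~\ref{lem:gaps}. We will set
$T(x_i):=y_{\phi(i)}$, where $\phi(0)=0$ and each increment
$\phi(i)-\phi(i-1)$ is either $1$ (a \emph{single step}) or $2$ (a
\emph{double step}). We require the length
$\ell_i:=y_{\phi(i)}-y_{\phi(i-1)}$ of the $i$th step to satisfy
\begin{equation}\label{eq:step}
\ell_i\le Ma_i\ \text{ for a single step},\qquad
\ell_i\le M\ \text{ for a double step}.
\end{equation}

Suppose that $\phi$ has been defined up to some $i<n$ and that $\phi(i)$
is free. By (ii), this is the case for $i=0$. Put $j:=\phi(i)+2L$, so that
$j\le2n+2L\le3n$. By (iv), choose the least $d\in[L,2L]$ such that
$(i+d,j)$ fits. Take $2L-d$ double steps and then $2d-2L$ single steps.
Each has length at most $M$, since $\phi(i)$ is free. These $d$ steps
advance $\phi$ by $2L$, so $\phi(i+d)=j$. Now take single steps until the
value of $\phi$ is free. By (iii), at most $K$ steps are needed, and they
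satisfy (\ref{eq:step}) because $(i+d,j)$ fits. We are back in the initial
situation with a larger $i$. Repeat until $\phi$ is defined on
$\{0,\dots,n-1\}$, and define $m$ by $B(m)=B\cap[0,y_{\phi(n-1)}]$.

The map $T\colon A(n)\to B(m)$ is strictly increasing, and $T(0)=0$. By
(i), the thinning and (\ref{eq:step}),
\[
a_i/M\le h\le\ell_i\le Ma_i\qquad(1\le i<n).
\]
Summing over the gaps between two points $x<x'$ of $A(n)$ gives
\[
(x'-x)/M\le T(x')-T(x)\le M(x'-x).
\]
Finally, a point of $B(m)$ outside the image of $T$ lies strictly between
$T(x_{i-1})$ and $T(x_i)$ for some $1\le i<n$. If the $i$th step is
single, the point is within $h\le M/2$ of $T(x_{i-1})$. If it is double,
the point is within $M/2$ of one of the two ends, by (\ref{eq:step}).
Hence $T$ is a rooted rough isometry with constants
$(M,0,M/2)=(10s,0,5s)$.
\end{proof}

\end{document}
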